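\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\ebpm}{\end{pmatrix}}
\newcommand{\trans}{\,^\mathrm{t}\!}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ve}{{\boldsymbol e}}
\newcommand{\vh}{{\boldsymbol h}}
\newcommand{\vm}{{\boldsymbol m}}
\newcommand{\vn}{{\boldsymbol n}}
\newcommand{\vp}{{\boldsymbol p}}
\newcommand{\vr}{{\boldsymbol r}}
\newcommand{\vt}{{\boldsymbol t}}
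\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vxi}{{\boldsymbol \xi}}
\newcommand{\vo}{{\boldsymbol 0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfw}{\mathsf{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Rational points on horospheres at the optimal scale]{Equidistribution of rational points on expanding horospheres at the optimal scale}
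\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Marklof obtained a rate of convergence, in dimension $d=3$ and for smooth test functions, in the equidistribution theorem of Einsiedler, Mozes, Shah and Shapira for rational points on expanding horospheres. There are about $q^2$ points of denominator $q$, and they lie in a space of dimension seven, so the error for Lipschitz functions cannot be uniformly smaller than $q^{-2/7}$. We prove that it is $O(q^{-2/7+\eps})$, unconditionally and for all $q$. Hence almost every ball of volume $q^{-2+\eps}$ contains the expected number of points. We also show that $7/4$ derivatives suffice for the rate of Lee and Marklof. Under the Ramanujan conjecture our exponent is optimal in every H\"older class. The main tool is a large sieve inequality for Kloosterman sums to varying moduli.
\end{abstract}

\maketitle

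\section{Introduction}

Fix $d\geq 2$ and consider the space $\Gamma\bs G$ of unimodular lattices, where $G=\SL_d(\R)$ and $\Gamma=\SL_d(\Z)$. For $\vx\in\R^{d-1}$ and $q\in\N$ put
$$
n_+(\vx):=\bpm 1_{d-1}&\vo\\ \trans\vx&1\ebpm,\qquad D(q):=\bpm q^{\frac1{d-1}}1_{d-1}&\vo\\ \trans\vo&q^{-1}\ebpm .
$$
As $q\to\infty$, the closed horosphere $\{\Gamma n_+(\vx)D(q):\vx\in\TT^{d-1}\}$ expands and fills $\Gamma\bs G$ uniformly. Its rational points of exact denominator $q$, which are indexed by
$$
\cR_q:=\{q^{-1}\vp:\vp\in(\Z/q\Z)^{d-1},\ \gcd(\vp,q)=1\}\subset\TT^{d-1},
$$
behave differently. By \cite{Mar10} they all lie in the closed orbit $\Gamma\bs\Gamma H$ of
$$
H:=\left\{\bpm A&\vxi\\ \trans\vo&1\ebpm: A\in\SL_{d-1}(\R),\ \vxi\in\R^{d-1}\right\}\simeq\ASL_{d-1}(\R).
$$
Let $\cX:=\Gamma\bs\Gamma H\times\TT^{d-1}$, and let $\nu$ be the probability measure on $\cX$ invariant under $H\times\R^{d-1}$. We write $\nu_q$ for the uniform probability measure on the points $z_\vr:=(\Gamma n_+(\vr)D(q),\vr)$, and
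$$
\cE_q(f):=\frac1{\#\cR_q}\sum_{\vr\in\cR_q}f(z_\vr)-\int_\cX f\,d\nu .
$$
Einsiedler, Mozes, Shah and Shapira established the following by measure rigidity.

\begin{theorem}[\cite{EMSS16}]
If $f$ is bounded and continuous on $\cX$, then $\cE_q(f)\to0$ as $q\to\infty$.
\end{theorem}

Lee and Marklof made this effective for $d=3$. Let $\theta\in[0,\frac7{64}]$ be such that the Hecke eigenvalues of all Maass cusp forms for $\SL_2(\Z)$ satisfy $|\lambda(n)|\leq\tau(n)n^\theta$, where $\tau$ is the divisor function. The value $\frac7{64}$ is admissible by Kim and Sarnak \cite[App.~2]{Kim03}, and the Ramanujan conjecture says that $0$ is.

\begin{theorem}[\cite{LM18}]\label{thm:LM}
Let $d=3$, and let $f$ be smooth with bounded derivatives of every order. Then $\cE_q(f)\ll_{f,\eps}q^{-\frac12+\theta+\eps}$ for every $\eps>0$.
\end{theorem}

El-Baz, Huang and Lee \cite{EHL23} treated all $d$, and El-Baz, Lee and Str\"ombergsson \cite{ELS22} treated more general horospheres. The second paper has the strongest estimate for $d=3$ that we know of,
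\begin{equation}\label{eq:ELS}
\cE_q(f)\ll_\eps S_{\infty,4+\eps}(f)\,q^{-\frac12+\eps}+S_{2,\frac32+\eps}(f)\,q^{-\frac12+\theta+\eps},
\end{equation}
where $S_{p,\kappa}$ is an $L^p$ Sobolev norm of order $\kappa$.

Taking for $f$ a translate of a Maass form shows that the power of $q$ in Theorem \ref{thm:LM} cannot be lowered without lowering $\theta$. What remains to be determined is the dependence on $f$, that is, how rough $f$ may be and on how small a scale the points equidistribute. For Lipschitz functions, \eqref{eq:ELS} and smoothing give the rate $q^{-1/8+\eps}$. On the other hand $\#\cR_q\asymp q^2$ and $\dim\cX=7$, so no rate better than $q^{-2/7}$ is possible. We show that the rational points reach this limit.

Give $\cX$ the metric induced by a left invariant Riemannian metric on $H\times\R^2$. For $0<\alpha<2$ and continuous $f$ put
$$
\|f\|_{(\alpha)}:=\|f\|_\infty+\sup_{z\in\cX,\ 0<|X|\leq1}\frac{|f(z\exp X)+f(z\exp(-X))-2f(z)|}{|X|^\alpha},
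$$
where $X$ runs through the Lie algebra of $H\times\R^2$. This norm is dominated by the usual H\"older norm of order $\alpha$, and by the bounded Lipschitz norm if $\alpha=1$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $d=3$, $0<\alpha\leq\frac74$ and $\eps>0$. For all $q\in\N$ and all continuous $f$ on $\cX$ with $\|f\|_{(\alpha)}<\infty$,
\begin{equation}\label{eq:main}
\cE_q(f)\ll_{\alpha,\eps}\|f\|_{(\alpha)}\,q^\eps\Big(q^{-\frac{2\alpha}7}+q^{-\frac12+\theta+(\frac14-\theta)\max(0,\frac32-\alpha)}\Big).
\end{equation}
In particular, the bound
$$
\cE_q(f)\ll_{\alpha,\eps}\|f\|_{(\alpha)}\,q^{-\frac{2\alpha}7+\eps}
$$
holds unconditionally for $\alpha\leq\frac{161}{130}=1.238\ldots$, and for all $\alpha\leq\frac74$ under the Ramanujan conjecture.
\end{theorem}

Thus the rate of Theorem \ref{thm:LM} requires only $\frac74$ derivatives, and only $\frac32$ if we take $\theta=\frac7{64}$. The numbers $\frac{2\alpha}7$ and $\frac12$ are best possible.

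\begin{theorem}\label{thm:lower}
Let $d=3$.
\begin{enumerate}[\rm(i)]
\item For $0<\alpha<2$ and every $q\in\N$ there is a smooth compactly supported $f\neq0$ with $|\cE_q(f)|\gg\|f\|_{(\alpha)}\,q^{-2\alpha/7}$.
\item There is a smooth $f$ with bounded derivatives of every order such that $|\cE_q(f)|\gg q^{-1/2}$ for infinitely many $q$.
\end{enumerate}
\end{theorem}

So the exact exponent for functions with $\alpha$ derivatives is $\min(\frac{2\alpha}7,\frac12)$. This is unconditional for $\alpha\leq\frac{161}{130}$, and rests on the Ramanujan conjecture for larger $\alpha$. We record three unconditional consequences. Recall that the Wasserstein distance $W_1(\nu_q,\nu)$ is the supremum of $|\cE_q(f)|$ over all real $1$-Lipschitz $f$.

\begin{corollary}\label{cor}
Let $d=3$ and $\eps>0$.
\begin{enumerate}[\rm(i)]
\item We have $q^{-2/7}\ll W_1(\nu_q,\nu)\ll_\eps q^{-2/7+\eps}$.
\item Let $\Omega\subset\cX$ be compact, and let $\cB(z,\varrho)$ be the ball of radius $\varrho$ about $z$. If $\varrho$ is sufficiently small in terms of $\Omega$, then
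$$
\int_\Omega\bigg|\frac{\nu_q(\cB(z,\varrho))}{\nu(\cB(z,\varrho))}-1\bigg|\,d\nu(z)\ll_\eps\varrho^{-1}q^{-2/7+\eps}.
$$
\item Let $\cA\subset\cX$ be a bounded Borel set such that the $\varrho$-neighbourhood of $\partial\cA$ has measure $O(\varrho)$. Then $\nu_q(\cA)=\nu(\cA)+O_{\cA,\eps}(q^{-1/4+\eps})$.
\end{enumerate}
\end{corollary}

By (ii), almost all balls of volume $q^{-2+\eps}$ contain asymptotically the expected number of points, whereas almost all balls of volume $o(q^{-2})$ are empty. For $d=2$ the analogous statement concerns modular inverses in $\TT^2$, and Humphries \cite{Hum22} deduced it from Weil's bound. Optimal Wasserstein rates for other arithmetic point sets, on spheres and tori, can be found in \cite{BG25,BoG26}. The need for estimates with singular test functions, such as (iii), is pointed out in \cite{LM18} in connection with Ustinov's work \cite{Ust10} on Frobenius numbers. In this setting \eqref{eq:ELS} gives the exponent $\frac1{10}$. We do not claim that $\frac14$ is optimal. For $d\geq4$, counting dimensions suggests the Lipschitz exponent $\frac{d-1}{d^2-2}$, which we have not been able to prove.

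As in \cite{LM18}, we begin with a Fourier expansion in the four torus variables of $\cX$, which attaches Kloosterman sums modulo $q$ to each lattice of a Hecke orbit. Weil's bound and Parseval's identity control these sums only down to the scale $q^{-1/4}$. To reach $q^{-2/7}$ we need square-root cancellation, in mean square, between the sums attached to neighbouring lattices. We express this mean square through sums over $c$ which, in the simplest case, involve $S(1,c;q)S(h_1,qh_2;c)$. By Selberg's identity they depend essentially only on the product $h_1h_2$. Merging $h_1$ and $h_2$ gives one variable which is long enough for a large sieve inequality.

The paper is organized as follows. Section \ref{sec:rational} parametrizes the rational points, and Section \ref{sec:Fourier} sets up the Fourier expansion. In Section \ref{sec:main} we reduce Theorem \ref{thm:main} to three propositions. The first concerns Hecke operators (Section \ref{sec:prop0}), the second follows from Weil's bound (Section \ref{sec:prop1}), and the third contains the argument just described (Section \ref{sec:prop2}). Theorem \ref{thm:lower} and Corollary \ref{cor} are proved in Section \ref{sec:rest}.

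\section{Rational points on horospheres}\label{sec:rational}

From now on the dimension is three, $G':=\SL_2(\R)$ and $\Gamma':=\SL_2(\Z)$. The vectors $\vm,\vv$ and $\ve_2=(0,1)$ are rows, while $\vn,\vp,\vt,\vx,\vxi$ and $\ve_1=\trans(1,0)$ are columns. We write $e(x)=e^{2\pi ix}$, and $c\mid q^\infty$ means that every prime factor of $c$ divides $q$. The value of $\eps$ may change from line to line. We often use without comment that, for positive integers $x\leq q^{O(1)}$,
$$
\tau(x)\ll q^\eps,\qquad\#\{1\leq c\leq x:c\mid q^\infty\}\ll q^\eps,\qquad\sum_{1\leq c\leq x}\gcd(c,q)\ll q^\eps x .
$$
For the Kloosterman sum $S(m,n;c)=\sum_{x\bar x\equiv1\,(c)}e(\frac{mx+n\bar x}c)$ we need Weil's bound \cite[Cor.~11.12]{IK04} and Selberg's identity (see \cite{Kuz80}),
\begin{gather}
|S(m,n;c)|\leq\tau(|c|)\gcd(m,n,c)^{1/2}|c|^{1/2},\label{eq:Weil}\\
S(m,n;c)=\sum_{l\mid\gcd(m,n,c)}l\,S(mn/l^2,1;c/l).\label{eq:Selberg}
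\end{gather}

Let $\cM_q$ be the set of integral $2\times2$ matrices of determinant $q$ whose entries have no common factor. We abbreviate $(\Gamma\sm A&\vxi\\ 0&1\esm,\vx)\in\cX$ to $(A,\vxi,\vx)$. The next lemma is a form of the parametrizations in \cite[\S2]{LM18} and \cite[\S2]{EHL23}.

\begin{lemma}\label{lem:param}
For $B\in\cM_q$ the congruence
\begin{equation}\label{eq:tp}
B\equiv\vt\trans\vp\pmod q
\end{equation}
has exactly $\varphi(q)$ solutions $(\vt,\vp)$ modulo $q$. They satisfy $\gcd(\vt,q)=\gcd(\vp,q)=1$, and they arise from any one solution as $(x\vt,\bar x\vp)$ with $x\in(\Z/q\Z)^\times$. The rows of $B$ span
$$
\Lambda_\vp:=\Z\trans\vp+q\Z^2=\{\vv\in\Z^2:v_1p_2\equiv v_2p_1\bmod q\}.
$$
As $B$ runs through $\Gamma'\bs\cM_q$ and $(\vt,\vp)$ through the solutions of \eqref{eq:tp}, the point $\vr=\vp/q$ runs once through $\cR_q$, and $z_\vr=(B/\sqrt q,\vt/q,\vp/q)$.
\end{lemma}

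\begin{proof}
The assertions about \eqref{eq:tp} are clear for $B=\diag(1,q)$, and $\cM_q=\Gamma'\diag(1,q)\Gamma'$. The rows of $B$ lie in $\Lambda_\vp$, which has index $q$, so they span it. Conversely, if $\gcd(\vp,q)=1$, then $\Z^2/\Lambda_\vp$ is cyclic of order $q$. Hence $\Lambda_\vp=\Z^2B$ for exactly one $B\in\Gamma'\bs\cM_q$, and \eqref{eq:tp} holds for exactly one $\vt$. Finally,
$$
\bpm B/\sqrt q&\vt/q\\ \trans\vo&1\ebpm\big(n_+(\vp/q)D(q)\big)^{-1}=\bpm(B-\vt\trans\vp)/q&\vt\\ -\trans\vp&q\ebpm
$$
is integral and has determinant one.
\end{proof}

We have $\#\cR_q=q^2\prod_{p\mid q}(1-p^{-2})\asymp q^2$, and so $\psi(q):=\#(\Gamma'\bs\cM_q)=q\prod_{p\mid q}(1+p^{-1})$. For $\vm,\vn\in\Z^2$ define
$$
w(B;\vm,\vn):=\sum_{(\vt,\vp)}e\Big(\frac{\vm\vt+\trans\vp\vn}q\Big),
$$
summed over the solutions of \eqref{eq:tp}. It equals $S(\vm\vt,\trans\vp\vn;q)$ for any one solution. Since $\vm B\equiv(\vm\vt)\trans\vp$ and $B\vn\equiv\vt(\trans\vp\vn)$, Weil's bound gives
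\begin{equation}\label{eq:wbound}
|w(B;\vm,\vn)|^2\ll q^{1+\eps}\gcd(\vm B,B\vn,q).
\end{equation}
The definition also shows that
\begin{equation}\label{eq:wequiv}
w(\gamma B\sigma;\vm,\vn)=w(B;\vm\gamma,\sigma\vn)\qquad(\gamma,\sigma\in\Gamma').
\end{equation}

\section{Fourier decomposition on $\cX$}\label{sec:Fourier}

Below, $\cD$ denotes a monomial in a fixed basis of left invariant vector fields. We say that a smooth function $f$ on $\cX$ has \emph{frequency at most $R$ to order $k_0$} if
$$
\|\cD f\|_\infty\leq R^{\ord\cD}\qquad(0\leq\ord\cD\leq k_0).
$$
Following Str\"ombergsson \cite[\S4]{Str15} and \cite[\S3]{LM18}, we expand such a function as
$$
f(A,\vxi,\vx)=\sum_{\vm,\vn\in\Z^2}f_{\vm,\vn}(A)\,e(\vm\vxi+\trans\vx\vn).
$$
The invariance $f(\gamma A,\gamma\vxi,\vx)=f(A,\vxi,\vx)$ gives
\begin{equation}\label{eq:fequiv}
f_{\vm,\vn}(\gamma A)=f_{\vm\gamma,\vn}(A)\qquad(\gamma\in\Gamma').
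\end{equation}
The group law in $H$ is $(A,\vxi)(A',\vxi')=(AA',\vxi+A\vxi')$. Hence $\|\cD f_{\vm,\vn}\|_\infty\ll R^{\ord\cD}$ on $G'$ for $\ord\cD\leq k_0$, and integration by parts gives
\begin{equation}\label{eq:decay}
f_{\vm,\vn}(A)\ll\Big(\frac R{|\vm A|+|\vn|}\Big)^{k_0}.
\end{equation}

Put
$$
\sfn(x)=\bpm1&x\\0&1\ebpm,\qquad\sfa(y)=\bpm y^{1/2}&0\\0&y^{-1/2}\ebpm,\qquad\sfw(s)=\bpm0&-1/s\\s&0\ebpm,\qquad\Gamma_\infty=\sfn(\Z).
$$
For $g=\sfn(x)\sfa(y)k$ with $k\in\SO(2)$ we have $y=|\ve_2g|^{-2}$. We use the Haar measure $dg=y^{-2}dx\,dy\,dk$, which is a constant multiple of $dx\,d\vv$ with $\vv=\ve_2g$. Let $\hgt(A):=\max_{\vm\in\Z^2\setminus\{\vo\}}|\vm A|^{-2}$, regarded also as a function on $\cX$. It is bounded below, and $\nu(\hgt>y)\ll y^{-1}$. Therefore the norm
$$
\|f\|_*:=\Big(\int_\cX|f|^2\hgt^{2/3}d\nu\Big)^{1/2}
$$
satisfies $\|f\|_{L^2}\ll\|f\|_*\ll\|f\|_\infty$.

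Fix a neighbourhood $\cU$ of $1$ in $G'$ which injects into $\Gamma'\bs G'$ and whose elements have operator norm at most $2$.

\begin{lemma}\label{lem:phi}
Let $k_0\in\N$. For all small $\delta>0$ there is a smooth real function $\phi$ on $G'$, supported in $\|g-1\|\leq\delta$, such that $\|\cD\phi\|_\infty\ll_\cD\delta^{-3-\ord\cD}$ for all $\cD$, and
\begin{equation}\label{eq:repro}
F(A)=\int_{G'}F(gu^{-1})\,\phi(g^{-1}Au)\,dg+O\Big(\delta^{k_0}\max_{\ord\cD=k_0}\|\cD F\|_\infty\Big)
\end{equation}
for all smooth $F$ on $G'$, all $A\in G'$ and all $u\in\cU$. The constants may depend on $k_0$.
\end{lemma}

\begin{proof}
Take a smooth $\phi_0$ with small support on the Lie algebra, with integral $1$ and with vanishing moments of orders $1,\dots,k_0-1$. Let $\phi(g)\,dg$ be the image of $\delta^{-3}\phi_0(X/\delta)\,dX$ under $\exp$. The integral in \eqref{eq:repro} is then $\int F(A\exp(-\delta uXu^{-1}))\phi_0(X)\,dX$, and we apply Taylor's formula.
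\end{proof}

The parameter $u$ will let us replace a value at one point by an average over $\cU$, in the manner of Bernstein and Reznikov \cite{BR02}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first treat functions of a given frequency. Set
$$
\Delta(R):=R^{7/2}q^{-1}+R^{3/2}q^{-1/2}\big(1+\min(q^\theta,q^{1/4}R^{-1})\big).
$$

\begin{theorem}\label{thm:freq}
For every $\eps>0$ there is $k_0$ such that, if $1\leq R\leq q^{2/7}$ and $f$ has frequency at most $R$ to order $k_0$, then
$$
\cE_q(f)\ll_\eps q^\eps\big(\Delta(R)\|f\|_*+Rq^{-1/2}\|f\|_\infty\big)+q^{-1}.
$$
\end{theorem}

To prove this, fix a small $\eta>0$ and put
$$
T:=Rq^\eta\leq q^{1/3},\qquad\delta:=1/T .
$$
We may assume that $q$ is large, so that $\delta$ is small. We take $k_0$ large in terms of $\eta$, and $\phi$ as in Lemma \ref{lem:phi}. Errors of size $q^{O(1)-\eta k_0}$ are then negligible. This covers the error in \eqref{eq:repro} for $F=f_{\vm,\vn}$.

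By Lemma \ref{lem:param},
$$
\sum_{\vr\in\cR_q}f(z_\vr)=\sum_{B\in\Gamma'\bs\cM_q}\ \sum_{\vm,\vn\in\Z^2}f_{\vm,\vn}(B/\sqrt q)\,w(B;\vm,\vn)=S_0+S_1+S_2 .
$$
Here $S_0$ contains the terms with $\vm=\vo$ and $\vn=\vo$, $S_1$ contains the other terms with $\vm B\vn=0$, and $S_2$ contains those with $\vm B\vn\neq0$. By \eqref{eq:decay}, the terms with $|\vm B|>T\sqrt q$ or $|\vn|>T$ are negligible, even after summing their absolute values. The following three estimates are proved in Sections \ref{sec:prop0}--\ref{sec:prop2}.

\begin{proposition}\label{prop0}
We have
$$
\frac{S_0}{\#\cR_q}-\int_\cX f\,d\nu\ll q^{-1/2+\eps}T^{3/2}\big(1+\min(q^\theta,q^{1/4}T^{-1})\big)\|f\|_{L^2}+q^{-1}.
$$
\end{proposition}

\begin{proposition}\label{prop1}
We have $S_1\ll q^{3/2+\eps}T\|f\|_\infty+1$.
\end{proposition}

\begin{proposition}\label{prop2}
We have $S_2\ll q^\eps\big(T^{7/2}q+T^{3/2}q^{3/2}\big)\|f\|_*+1$.
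\end{proposition}

Since $\#\cR_q\asymp q^2$ and $\eta$ is arbitrarily small, they imply Theorem \ref{thm:freq}.

We now deduce Theorem \ref{thm:main}. Let $\kappa\geq0$ be a smooth even function on the Lie algebra of $H\times\R^2$, with integral $1$ and support in a small ball about $0$. For bounded $f$ and $R\geq1$ put
\begin{equation}\label{eq:moll}
f_R(z):=\int f(z\exp(X/R))\,\kappa(X)\,dX .
\end{equation}
Then $\|\cD f_R\|_\infty\ll_\cD R^{\ord\cD}\|f\|_\infty$. Suppose that $\|f\|_{(\alpha)}\leq1$. As $\kappa$ is even, $\|f-f_R\|_\infty\leq R^{-\alpha}$. Let $R_0$ be the largest power of $2$ not exceeding $q^{2/7}$, and write
$$
f=f_1+\sum_{R=2,4,\dots,R_0}(f_R-f_{R/2})+(f-f_{R_0}).
$$
The last term contributes $O(q^{-2\alpha/7})$ to $\cE_q(f)$. To each of the others, divided by a constant, we apply Theorem \ref{thm:freq}. Since $Rq^{-1/2}\leq\Delta(R)$, we obtain
$$
\cE_q(f)\ll q^\eps\Big(q^{-2\alpha/7}+\max_{1\leq R\leq q^{2/7}}R^{-\alpha}\Delta(R)\Big).
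$$
In this range of $R$, both $R^{7/2-\alpha}q^{-1}$ and $R^{3/2-\alpha}q^{-1/2}\leq R^{7/4-\alpha}q^{-1/2}$ are at most $q^{-2\alpha/7}$. The remaining term
$$
q^{-1/2}\min\big(q^\theta R^{3/2-\alpha},\,q^{1/4}R^{1/2-\alpha}\big)
$$
is largest at one of the points $R=1$, $q^{1/4-\theta}$, $q^{2/7}$. The first two give the second term of \eqref{eq:main}, and the third gives at most $q^{-2\alpha/7}$. This proves \eqref{eq:main}. Its first term dominates for $\alpha\leq\frac{161}{130}$ if $\theta=\frac7{64}$, and for $\alpha\leq\frac74$ if $\theta=0$. \qed

\section{Proof of Proposition \ref{prop0}}\label{sec:prop0}

We use a mean value estimate for Hecke eigenvalues as a substitute for the Ramanujan conjecture. This idea is due to Sarnak; see \cite{JK24} for a closely related application. The operator
$$
\cT_qF(g):=\frac1{\psi(q)}\sum_{B\in\Gamma'\bs\cM_q}F(Bg/\sqrt q)
$$
is self-adjoint on $L^2(\Gamma'\bs G')$ and commutes with right translations. On an automorphic representation with normalized Hecke eigenvalues $\lambda(n)$ it acts by the scalar
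\begin{equation}\label{eq:eigen}
\frac{\sqrt q}{\psi(q)}\sum_{l^2\mid q}\frac{\mu(l)}l\,\lambda(q/l^2).
\end{equation}
Let $F=f_{\vo,\vo}-\int f\,d\nu$, so that the quantity to be estimated is $\cT_qF(1)$. Put $\Phi_u(g)=\sum_{\gamma\in\Gamma'}\phi(g^{-1}\gamma u)$, and let $\Phi_u^0$ be its projection orthogonal to the constants. For $u\in\cU$ we have $\|\Phi_u\|_{L^2}^2\ll T^3$. Applying \eqref{eq:repro} to $\cT_qF$ gives, up to a negligible error,
$$
|\cT_qF(1)|=\big|\langle\cT_qF(\,\cdot\,u^{-1}),\Phi_u\rangle\big|\ll\|f\|_{L^2}\|\cT_q\Phi_u^0\|_{L^2}.
$$
It therefore suffices to show that
\begin{equation}\label{eq:Heckevar}
\int_\cU\|\cT_q\Phi^0_u\|_{L^2}^2\,du\ll q^{-1+\eps}\,T\big(T^2+\min(q^{2\theta}T^2,q^{1/2})\big).
\end{equation}

On the continuous spectrum, and on the discrete series by Deligne's theorem, we have $|\lambda(n)|\leq\tau(n)$. These parts contribute $O(q^{-1+\eps}T^3)$.

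What remains are the representations $\pi_j$ generated by Hecke--Maass cusp forms, with Laplace eigenvalues $\frac14+t_j^2$, $t_j>0$. Each has an orthonormal basis of vectors $v_\ell$ of weight $\ell\in2\Z$. The function $u\mapsto\langle v_\ell,\Phi_u\rangle$ is the convolution $v_\ell*\phi$. Moreover $v_\ell$ is an eigenfunction of a fixed left invariant elliptic operator of order two, with eigenvalue $\asymp1+t_j^2+\ell^2$. Moving a power of this operator onto $\phi$ gives $\|v_\ell*\phi\|_{L^2}\ll(1+(t_j+|\ell|)/T)^{-10}$. Since $\cU$ injects into $\Gamma'\bs G'$, it follows that
$$
\int_\cU\sum_\ell|\langle v_\ell,\Phi_u\rangle|^2\,du\ll T(1+t_j/T)^{-10}.
$$
Now \eqref{eq:Heckevar} follows from \eqref{eq:eigen} and
$$
\sum_{t_j\leq x}|\lambda_j(n)|^2\ll(nx)^\eps\min\big(n^{2\theta}x^2,\ x^2+n^{1/2}\big)\qquad(x\geq1).
$$
The first bound here comes from Weyl's law. The second is Kuznetsov's mean value theorem for Fourier coefficients \cite[Thm.~6]{Kuz80}, combined with Iwaniec's lower bound $|\rho_j(1)|^2\gg t_j^{-\eps}\cosh(\pi t_j)$ for the first coefficient of an $L^2$-normalized form \cite{Iwa90}. \qed

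\section{Proof of Proposition \ref{prop1}}\label{sec:prop1}

Parseval's identity gives $\sum_{\vm,\vn}|f_{\vm,\vn}(A)|^2\leq\|f\|_\infty^2$ for every $A$. Put $\vv=\vm B$. By Cauchy's inequality, \eqref{eq:wbound} and Lemma \ref{lem:param}, we have $S_1\ll q^{3/2+\eps}Q^{1/2}\|f\|_\infty+1$, where $Q$ is the average over $\vp/q\in\cR_q$ of
$$
\sum_{\substack{\vv\in\Lambda_\vp,\ \vn\in\Z^2\text{ not both }\vo\\ |\vv|\leq T\sqrt q,\ |\vn|\leq T,\ \vv\vn=0}}\gcd(\vv,\trans\vp\vn,q).
$$
We must show that $Q\ll q^\eps T^2$. If $\vn'\in\Z^2$ is primitive and $l\mid q$, then $l$ divides $\trans\vp\vn'$ for a proportion $1/\psi(l)\leq1/l$ of all $\vp$. We write $\vn\neq\vo$ as $n\vn'$ with $n\geq1$ and $\vn'$ primitive.

For $\vv=\vo$, the average of $\gcd(\trans\vp\vn,q)$ is at most $\gcd(n,q)\tau(q)$. The sum over $\vn$ is $O(q^\eps T^2)$.

For $\vn=\vo$, note that a vector $\vv$ with $\gcd(\vv,q)=l$ lies in $\Lambda_\vp$ for a proportion at most $l/q$ of all $\vp$. There are $O(T^2q/l^2)$ such $\vv\neq\vo$, and each has weight $l$. The total is $O(\tau(q)T^2)$.

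Finally let $\vv$ and $\vn$ both be nonzero, and put $l=\gcd(\trans\vp\vn',q)$. The conditions $\vv\vn=0$ and $\vv\in\Lambda_\vp$ force
$$
\vv=j\,\frac ql\,(-n_2',n_1'),\qquad0<|j|\leq\frac{Tl}{\sqrt q\,|\vn'|}.
$$
The weight is at most $\gcd(j,q)\gcd(n,q)\gcd(l,q/l)$, and $\gcd(l,q/l)\leq\sqrt q$. These terms therefore contribute
$$
\ll q^\eps\sum_{0<|\vn|\leq T}\gcd(n,q)\sum_{l\mid q}\frac1l\cdot\frac{Tl}{|\vn'|}\ll q^\eps T^2\sum_{n\leq T}\frac{\gcd(n,q)}n\ll q^\eps T^2,
$$
as required. \qed

\section{Proof of Proposition \ref{prop2}}\label{sec:prop2}

We first reduce the proposition to a mean square estimate which does not involve $f$. Let $u\in\cU$. In $S_2$ we discard the terms with $|\vn|>T$, and replace $f_{\vm,\vn}(B/\sqrt q)$ by
$$
\int_{|\vm gu^{-1}|\leq T}f_{\vm,\vn}(gu^{-1})\,\phi(g^{-1}Bu/\sqrt q)\,dg .
$$
This integral vanishes if $|\vm B|>2T\sqrt q$. By \eqref{eq:decay} and \eqref{eq:repro} the total error is negligible. Write $\vm=m\ve_2\gamma$ and $\vn=n\sigma\ve_1$, with $m,n\in\N$, $\gamma\in\Gamma_\infty\bs\Gamma'$ and $\sigma\in\Gamma'/\Gamma_\infty$. Taking $\gamma B\sigma$ as a new variable and using \eqref{eq:wequiv} and \eqref{eq:fequiv}, we find
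$$
S_2=\sum_{m,n\geq1}\ \sum_{n|\sigma\ve_1|\leq T}\ \int\limits_{\substack{\Gamma_\infty\bs G'\\ m|\ve_2g_1u^{-1}|\leq T}}f_{m\ve_2,n\sigma\ve_1}(g_1u^{-1})\,\cK_{m,n}(g_1,\sigma^{-1}u)\,dg_1+O(1),
$$
where
$$
\cK_{m,n}(g_1,g_2):=\sum_{B=\sm a&b\\c&d\esm\in\cM_q,\ c\neq0}w(B)\,\phi(g_1^{-1}Bg_2/\sqrt q),\qquad w(B):=w(B;m\ve_2,n\ve_1).
$$
The weight $w(B)$ is invariant under $\Gamma_\infty$ on both sides. Write $g_i=\sfn(x_i)\sfa(y_i)k_i$. Folding the integral back and using Parseval's identity, we have
$$
\sum_{m\geq1}\sum_{\vn}\int_{\Gamma_\infty\bs G'}|f_{m\ve_2,\vn}(g_1u^{-1})|^2(1+y_1)^{2/3}\,dg_1\ll\|f\|_*^2 .
$$
We apply Cauchy's inequality and average over $u\in\cU$. The sets $\Gamma_\infty\sigma^{-1}\cU$ are disjoint, and $|\ve_2\sigma^{-1}|=|\sigma\ve_1|$. Hence $|S_2|^2\ll\|f\|_*^2V+1$, where
$$
V:=\sum_{m,n\geq1}\iint|\cK_{m,n}(g_1,g_2)|^2\,\frac{dg_1\,dg_2}{(1+y_1)^{2/3}},
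$$
and the integral is over the part of $(\Gamma_\infty\bs G')^2$ on which
\begin{equation}\label{eq:region}
y_1\geq\Big(\frac m{2T}\Big)^2,\qquad\Big(\frac n{2T}\Big)^2\leq y_2\leq4 .
\end{equation}
It remains to prove that
\begin{equation}\label{eq:goal}
V\ll q^\eps(T^7q^2+T^3q^3).
\end{equation}
Terms of size $T^5q^{5/2}$, the geometric mean of these two, are acceptable.

We have $B/\sqrt q=\sfn(a/c)\sfw(c/\sqrt q)\sfn(d/c)$. Poisson summation over $\Gamma_\infty\times\Gamma_\infty$ gives
$$
\cK_{m,n}(g_1,g_2)=y_1y_2\sum_{\vh\in\Z^2}e(h_2x_2-h_1x_1)\,\Sigma_\vh,\qquad
\Sigma_\vh:=\sum_{c\neq0}K(\vh;c)\,J\big(h_1y_1,h_2y_2,c\sqrt{y_1y_2/q}\big),
$$
where
\begin{align*}
K(\vh;c)&:=\sum_{\sm a&b\\c&d\esm\in\Gamma_\infty\bs\cM_q/\Gamma_\infty}w(B)\,e\Big(\frac{h_1a+h_2d}c\Big),\\
J(\lambda_1,\lambda_2,s)&:=\iint_{\R^2}\phi\big(k_1^{-1}\sfn(x)\sfw(s)\sfn(x')k_2\big)\,e(-\lambda_1x-\lambda_2x')\,dx\,dx'.
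\end{align*}
In the first sum $c$ is fixed. We suppress the dependence of $K$ on $m,n$ and of $J$ on $k_1,k_2$. By Parseval's identity,
\begin{equation}\label{eq:V}
V=\sum_{m,n\geq1}\ \iint_{\eqref{eq:region}}\ \sum_{\vh\in\Z^2}\iint|\Sigma_\vh|^2\,dk_1\,dk_2\,\frac{dy_1\,dy_2}{(1+y_1)^{2/3}} .
\end{equation}

\begin{lemma}\label{lem:J}
Let $s_0\in[-1,1]$ be the lower left entry of $k_1k_2^{-1}$. Then $J(\lambda_1,\lambda_2,s)$ vanishes unless $|s-s_0|\leq\delta$, and for every $j\geq0$,
$$
J(\lambda_1,\lambda_2,s)\ll_j\frac T{|s|}\Big(1+\frac{|\lambda_1|+|\lambda_2|}T\Big)^{-j}.
$$
The function $\rho(s):=\delta|s|J(0,0,s)$ extends smoothly to $\R$, and $\rho^{(j)}\ll_jT^j$.
\end{lemma}

\begin{proof}
The bottom row of $\sfn(x)\sfw(s)\sfn(x')$ is $\vv=(s,sx')$. It must lie within $\delta$ of the unit vector $\ve_2k_1k_2^{-1}$. This gives the condition on $s$, and confines $x'$ to an interval of length $2\delta/|s|$. For given $\vv$, the variable $x$ is confined to an interval of length $O(\delta)$. As $\phi\ll T^3$, we get the bound for $j=0$. Derivatives in $x$ and $x'$ are right and left invariant derivatives of $\phi$, each of which costs a factor $O(T)$. So integration by parts gives the general case.

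For $\lambda_1=0$ the $x$-integral is a smooth function of $\vv$, whose derivatives of order $j$ are $O(T^{2+j})$. Its integral over the second coordinate of $\vv$ is $|s|J(0,0,s)$. This proves the last assertion.
\end{proof}

Put
\begin{equation}\label{eq:L}
L:=\frac1T\sqrt{\frac q{y_1y_2}}\leq\frac{4T\sqrt q}{mn},\qquad C_0:=\frac{8T^2\sqrt q}{mn},\qquad\Upsilon:=\gcd(m,q)\gcd(n,q).
\end{equation}
By Lemma \ref{lem:J}, the variable $c$ in $\Sigma_\vh$ lies in an interval $I$ of length $2L$, and $0<|c|\leq2TL\leq C_0$. In particular $m$, $n$, $|c|$ and $y_i^{\pm1}$ are all $\leq q^{O(1)}$. The lemma also lets us restrict \eqref{eq:V}, with a negligible error, to
\begin{equation}\label{eq:htrunc}
|h_1|y_1\leq q^\eps T,\qquad|h_2|y_2\leq q^\eps T .
\end{equation}

Up to signs, $K(\vh;c)$ is the Kloosterman sum of the long Weyl element of $\SL_3(\Z)$ with moduli $q$ and $c$. Factorizations like the following are well known \cite{BFG88,KN20}. We prove what we need directly.

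\begin{lemma}\label{lem:K}
Let $0<|c|\leq q^{O(1)}$, and write $c=c_0c_1$ with $c_0>0$, $c_0\mid q^\infty$ and $\gcd(c_1,q)=1$. Then
$$
K(\vh;c)=S(h_1\bar c_0,qh_2\bar c_0;c_1)\sum_{r\mid c_0}K_r(\vh;c),
$$
where $K_r(\vh;c)$ depends on $\vh$ only through the orbit of $\vh$ modulo $r$ under the maps $(h_1,h_2)\mapsto(vh_1,\bar vh_2)$, $v\in(\Z/r\Z)^\times$. For each $r'\mid r$,
\begin{equation}\label{eq:orbits}
\sum_{\substack{\text{\rm orbits of }\vh\bmod r\\ \gcd(h_1,h_2,r)=r'}}|K_r(\vh;c)|^2\ll q^{1+\eps}\Upsilon r'c_0^2 .
\end{equation}
Moreover
\begin{equation}\label{eq:K00}
K(\vo;c)\ll q^{1/2+\eps}\Upsilon^{1/2}\gcd(c,q)^{1/2}|c| .
\end{equation}
\end{lemma}

\begin{proof}
The double cosets of integral matrices with determinant $q$ and lower left entry $c$ correspond to the pairs $(a,d)$ modulo $c$ with $ad\equiv q$. Let $B$ and $B'$ be two such matrices, and suppose that $a'\equiv va$ and $d'\equiv\bar vd\pmod{c_0}$, where $v\bar v\equiv1\pmod{c_0q}$. Since $\gcd(c_1,q)=1$, we can move $B'$ within its double coset so that these congruences hold modulo $c_0q$. Then $b'c\equiv bc\pmod{c_0q}$, and so
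$$
B'\equiv\diag(v,1)\,B\,\diag(1,\bar v)\pmod q .
$$
Hence $B'\in\cM_q$ if and only if $B\in\cM_q$. In that case $w(B')=w(B)$, because the corresponding change of $(\vt,\vp)$ preserves $t_2$ and $p_1$.

The case $v=1$ and the Chinese remainder theorem give the factorization, with
$$
K_r(\vh;c)=\sum_{\substack{a,d\bmod c_0,\ ad\equiv q\bmod c_0\\ \gcd(a,d,c_0)=c_0/r}}w(B)\,e\Big(\frac{(h_1a+h_2d)\bar c_1}{c_0}\Big).
$$
Here $B$ is any matrix with the given $c$ and the given residues of $a$ and $d$, and $w(B)=0$ if $B\notin\cM_q$. This sum depends only on $\vh$ modulo $r$, and the case of general $v$ shows that it is constant on orbits.

There are at most $c_0\tau(c_0)$ terms. By \eqref{eq:wbound},
$$
|w(B)|^2\ll q^{1+\eps}\Upsilon\gcd(a,c,d)=q^{1+\eps}\Upsilon c_0/r .
$$
So Parseval's identity on $(\Z/r\Z)^2$ gives $\sum_{\vh\bmod r}|K_r(\vh;c)|^2\ll q^{1+\eps}\Upsilon rc_0^2$. Each orbit in \eqref{eq:orbits} has $\varphi(r/r')\gg q^{-\eps}r/r'$ elements, and \eqref{eq:orbits} follows. Finally, $K(\vo;c)$ has at most $|c|\tau(|c|)$ terms, and $\gcd(a,c,d)$ divides $\gcd(c,q)$. This gives \eqref{eq:K00}.
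\end{proof}

We split \eqref{eq:V}, restricted to \eqref{eq:htrunc}, into four parts:
\begin{itemize}
\item $V_1$, where $\vh=\vo$;
\item $V_2$, where exactly one of $h_1,h_2$ is zero;
\item $V_3$, where $h_1h_2\neq0$ and $\max(|h_1|y_1,|h_2|y_2)\leq\delta$;
\item $V_4$, where $h_1h_2\neq0$ and $\max(|h_1|y_1,|h_2|y_2)>\delta$.
\end{itemize}

\begin{lemma}\label{lem:V123}
We have $V_1+V_2+V_3\ll q^\eps(T^3q^3+T^5q^{5/2}+T^6q^2)$.
\end{lemma}

\begin{proof}
Write $\Sigma_\vh=T^2L\,\Xi_\vh$. By Lemma \ref{lem:J},
\begin{equation}\label{eq:Xi}
\Xi_\vh\ll\sum_{c\in I,\ c\neq0}\frac{|K(\vh;c)|}{|c|}.
\end{equation}
For fixed $y_1,y_2$, the sum of $\Upsilon$ over the $m,n$ allowed by \eqref{eq:region} is $O(q^\eps T^2\sqrt{y_1y_2})$. Also $(T^2L)^2=T^2q/(y_1y_2)$. Hence a range of $\vh$ in which $\sum_\vh|\Xi_\vh|^2\ll q^\eps\Upsilon Z(y_1,y_2)$ contributes
\begin{equation}\label{eq:Z}
\ll q^{1+\eps}T^4\int_{(2T)^{-2}}^4\int_{(2T)^{-2}}^\infty\frac{Z(y_1,y_2)}{\sqrt{y_1y_2}\,(1+y_1)^{2/3}}\,dy_1\,dy_2 .
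\end{equation}
By \eqref{eq:orbits} we have $\sum_r|K_r(\vh;c)|\ll q^{1/2+\eps}\Upsilon^{1/2}c_0\gcd(h_1,h_2,c_0)^{1/2}$.

In $V_3$, Weil's bound now gives $K(\vh;c)/c\ll q^{1/2+\eps}\Upsilon^{1/2}\gcd(h_1,h_2)^{1/2}|c_1|^{-1/2}$. Furthermore
$$
\sum_{c\in I,\ c\neq0}|c_1|^{-1/2}\ll q^\eps(1+L)^{1/2}\ll q^\eps(T\sqrt q)^{1/2},\qquad\sum_{0<|h_i|\leq\delta/y_i}\gcd(h_1,h_2)\ll\frac{q^\eps}{T^2y_1y_2}.
$$
So we may take $Z=q^{3/2}/(Ty_1y_2)$, and \eqref{eq:Z} gives $V_3\ll q^\eps T^5q^{5/2}$.

In $V_2$, let $h_i$ be the nonzero coordinate. The sum modulo $c_1$ is a Ramanujan sum, of size at most $\gcd(h_i,c_1)$. Since $\sum_{0<|c|\leq C_0}\gcd(h_i,c_1)/|c_1|\ll q^\eps$, we get $|\Xi_\vh|^2\ll q^{1+\eps}\Upsilon\gcd(h_i,q^\infty)$. By \eqref{eq:htrunc} we may take $Z=qT(y_1^{-1}+y_2^{-1})$, and so $V_2\ll q^\eps T^6q^2$.

For $V_1$ we use two bounds. First, \eqref{eq:K00} and \eqref{eq:Xi} give
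\begin{equation}\label{eq:Xi1}
\Xi_\vo\ll q^{1/2+\eps}\Upsilon^{1/2}\sum_{l\mid q,\ l\leq2TL}l^{1/2}\Big(\frac Ll+1\Big)\ll q^{1/2+\eps}\Upsilon^{1/2}(L+T).
\end{equation}
Second, we claim that
\begin{equation}\label{eq:Xi2}
\Xi_\vo=\sum_{c\neq0}\frac{K(\vo;c)}{|c|}\,\rho\Big(\frac c{TL}\Big)\ll q^{1+\eps}.
\end{equation}
By Lemma \ref{lem:param}, a coset $B\in\Gamma_\infty\bs\cM_q$ together with a solution of \eqref{eq:tp} is the same as a point $\vp/q\in\cR_q$ together with a primitive vector $(c,d)$ of $\Lambda_\vp$. Here $(c,d)\equiv t_2\trans\vp$. The quotient $K(\vo;c)/|c|$ is the mean over $d\in\Z$ of the total weight of the cosets with bottom row $(c,d)$. We remove the primitivity by M\"obius inversion, writing $(c,d)=l(c',d')$ with $(c',d')\equiv t\trans\vp$ and $t_2=lt$. For given $l,t,\vp$ the admissible $d$ have density $1/(lq)$. Thus
$$
\Xi_\vo=\sum_{l\leq2TL}\frac{\mu(l)}{lq}\sum_{\vp}\sum_{t\bmod q}e\Big(\frac{mlt+np_1}q\Big)\sum_{\substack{c'\equiv tp_1\bmod q\\ c'\neq0}}\rho\Big(\frac{lc'}{TL}\Big).
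$$
There are at most $q^2\tau(q)$ pairs $(\vp,t)$ with $tp_1\equiv0$, so including $c'=0$ costs $O(q^{1+\eps})$. We then apply Poisson summation to $c'$, with dual variable $j$. The sum over $t$ forces $jp_1\equiv-ml\pmod q$. For $j\neq0$ this leaves at most $q\gcd(j,q)$ vectors $\vp$. For $j=0$ it requires $q\mid ml$, and so leaves at most $qml$. By Lemma \ref{lem:J},
$$
\Xi_\vo\ll q^{1+\eps}+\sum_{l\leq2TL}\frac L{l^2}\bigg(ml+\sum_{j\neq0}\gcd(j,q)\Big(1+\frac{L|j|}{lq}\Big)^{-2}\bigg)\ll q^\eps(q+mL).
$$
As $mL\leq4T\sqrt q\ll q$, this proves \eqref{eq:Xi2}. Multiplying \eqref{eq:Xi1} by \eqref{eq:Xi2}, we may take $Z=q^{3/2}(L+T)$. Then \eqref{eq:Z} gives $V_1\ll q^\eps(T^3q^3+T^5q^{5/2})$.
\end{proof}

For $V_4$ we need the following large sieve inequality. It expresses the almost orthogonality of Kloosterman sums to different moduli, in the spirit of Fouvry and Iwaniec \cite{FI92}. We prove it by unfolding a Poincar\'e series with arbitrary coefficients, which avoids any asymptotic analysis of $J$.

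\begin{lemma}\label{lem:LS}
Let $F\in\N$, $N\in\Z\setminus\{0\}$, $C\geq1$ and $y>0$, with $F,|N|,C,y^{-1}\leq q^{O(1)}$. Let $\beta=(\beta_c)$ be complex numbers supported on $0<|c|\leq C$, $\gcd(c,F)=1$. Then, for every $k_1$,
\begin{multline*}
\sum_{h\in\Z}\int_{(FC^2y)^{-1}}^\infty\int\Big|\sum_c\beta_c\,S(N,h\bar F;c)\,J\big(Ny,hy',c\sqrt{Fyy'}\big)\Big|^2dk_2\,dy'\\
\ll q^\eps\Big(T^2C+\frac{T^{1/2}(1+Cy)}{F^{1/2}y^{3/2}}\Big)\|\beta\|_2^2 .
\end{multline*}
\end{lemma}

\begin{proof}
Consider
$$
\cS:=\left\{\gamma=\bpm a\sqrt F&b/\sqrt F\\ c\sqrt F&d\sqrt F\ebpm:a,b,c,d\in\Z,\ adF-bc=1\right\}.
$$
This set is invariant under $\Gamma_\infty$ on both sides, and $\cS=\Gamma_0(F)\gamma$ for each $\gamma\in\cS$. Define
$$
\Psi(g):=\int_\R\phi\big(k_1^{-1}\sfa(y)^{-1}\sfn(x)gk_1\big)e(-Nx)\,dx,\qquad P(g):=\sum_{\gamma\in\Gamma_\infty\bs\cS}\beta_c\Psi(\gamma g).
$$
Then
\begin{equation}\label{eq:Psi}
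\Psi(\sfn(x)g)=e(Nx)\Psi(g),\qquad\Psi\ll T^2y,\qquad\Psi(g)=0\ \text{ unless }\ |\sqrt y\,\ve_2g-\ve_2|\leq\delta .
\end{equation}
Since $\gamma=\sfn(a/c)\sfw(c\sqrt F)\sfn(d/c)$, Poisson summation gives
$$
P\big(\sfn(x)\sfa(y')k_2k_1^{-1}\big)=yy'\sum_{h\in\Z}e(hx)\sum_c\beta_c\,S(N,h\bar F;c)\,J\big(Ny,hy',c\sqrt{Fyy'}\big).
$$
So the left side in the lemma is $O(y^{-2}\cI)$, where
$$
\cI:=\int_{\Gamma_\infty\bs G'}|P(g)|^2\,W(\ve_2g/\sqrt F)\,dg,\qquad W(\vv):=\exp\Big(-\frac{\pi|\vv|^2}{C^2y}\Big).
$$
We open the square as a sum over $\gamma,\gamma'$, unfold, substitute $g\mapsto\gamma'^{-1}g$, and put $\sigma=\gamma\gamma'^{-1}$. If $(j,t)$ is the bottom row of $\sigma$, then $c=ja'+tc'$. Hence
$$
\cI=\sum_{\gamma'\in\Gamma_\infty\bs\cS/\Gamma_\infty}\ \sum_{\sigma\in\Gamma_\infty\bs\Gamma_0(F)}\beta_{ja'+tc'}\overline{\beta_{c'}}\int_{G'}\Psi(\sigma g)\overline{\Psi(g)}\,W\big((-c',a')g\big)\,dg .
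$$
Write $g=\sfn(x)\sfa(y')k$. On the support of $\Psi$ the vector $\ve_2g$ lies in a disc of area $O(\delta^2/y)$, and $y'\asymp y$. With $\ell:=C\sqrt{yy'}\asymp Cy$ we have
\begin{equation}\label{eq:W}
W\big((-c',\xi)g\big)=\exp\Big(-\frac{\pi c'^2y'}{C^2y}\Big)\exp\Big(-\frac{\pi(\xi-c'x)^2}{\ell^2}\Big).
\end{equation}

If $j=0$, then $\sigma=1$, since \eqref{eq:Psi} excludes $\sigma=-1$. For each $c'$ there are at most $|c'|$ classes $\gamma'$, and the integral of \eqref{eq:W} over $x$ is at most $\ell/|c'|$. These terms therefore contribute
\begin{equation}\label{eq:diag}
\ll(T^2y)^2\cdot\frac{\delta^2}y\cdot Cy\,\|\beta\|_2^2=T^2Cy^2\|\beta\|_2^2 .
\end{equation}

If $j\neq0$, we may instead let $\sigma$ run through $\Gamma_\infty\bs\Gamma_0(F)/\Gamma_\infty$ and $\gamma'$ through $\cS/\Gamma_\infty$. Then $F\mid j$, the variable $t$ runs through $(\Z/j\Z)^\times$, and $(a',c')$ runs through all pairs with $\gcd(a'F,c')=1$. We have $\sigma=\sfn(\bar t/j)\sfw(j)\sfn(t/j)$. After the substitution $g\mapsto\sfn(-t/j)g$, these terms become
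\begin{equation}\label{eq:off}
\sum_{F\mid j,\ j\neq0}\int_{G'}\Psi(\sfw(j)g)\overline{\Psi(g)}\,Q_j(g)\,dg,
\end{equation}
where
$$
Q_j(g):=\sum_{t\in(\Z/j\Z)^\times}e\Big(\frac{N(t+\bar t)}j\Big)\sum_{\substack{\gcd(a',c')=1\\ c=ja'+tc'}}\beta_c\overline{\beta_{c'}}\,W\big((-c',c/j)g\big).
$$
On the support of the integrand, both $\ve_2g$ and $\ve_2\sfw(j)g=j(\sqrt{y'},x/\sqrt{y'})k$ lie within $\delta y^{-1/2}$ of $y^{-1/2}\ve_2$. Their determinant is $\pm j$, so $|j|\ll\delta/y$. It follows that $|jx|\asymp1$. Also, for given $y'$ and $k$, the variable $x$ lies in an interval of length $O(\delta/|j|)$. Thus
\begin{equation}\label{eq:overlap}
\int_{G'}|\Psi(\sfw(j)g)\Psi(g)|\,dg\ll(T^2y)^2\cdot\frac{\delta^2}y\cdot\frac\delta{|j|}=\frac{Ty}{|j|}.
\end{equation}

We claim that, on this support,
\begin{equation}\label{eq:Q}
Q_j(g)\ll q^\eps(1+Cy)M(j)\|\beta\|_2^2,\qquad M(j):=\max_{\chi\bmod j}\Big|\sum_{t\in(\Z/j\Z)^\times}\chi(t)e\Big(\frac{N(t+\bar t)}j\Big)\Big| .
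\end{equation}
We remove the condition $\gcd(a',c')=1$ by M\"obius inversion. This replaces $(c,c')$ by $(lc,lc')$, where now $c\equiv tc'\pmod j$. The first factor in \eqref{eq:W} is at most $1$ and does not depend on $c$, so we absorb it into the coefficient $\beta_{lc'}$. We separate the variables in the second factor by the identity
$$
\exp\Big(-\frac{\pi(\xi-\xi')^2}{\ell^2}\Big)=\frac2\ell\int_\R G_z(\xi)G_z(\xi')\,dz,\qquad G_z(\xi):=\exp\Big(-\frac{2\pi(\xi-z)^2}{\ell^2}\Big).
$$
Let $b_1$ and $b_2$ be the functions on $\Z/j\Z$ obtained by summing $\beta_{lc}G_z(lc/j)$ and $\beta_{lc'}G_z(lc'x)$ over residue classes. For given $l$ and $z$ we must estimate
$$
\sum_{t\in(\Z/j\Z)^\times}e\Big(\frac{N(t+\bar t)}j\Big)\sum_{v\bmod j}b_1(tv)\overline{b_2(v)} .
$$
The abelian group $(\Z/j\Z)^\times$ acts unitarily on functions on $\Z/j\Z$. Decomposing this action into characters bounds the sum by $M(j)\|b_1\|_2\|b_2\|_2$. Within one residue class, the points $lc/j$ are spaced $\gg1$ apart, and so are the points $lc'x$, because $|jx|\asymp1$. Cauchy's inequality therefore gives
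$$
\|b_1\|_2^2\ll(1+\ell)\sum_c|\beta_{lc}|^2G_z(lc/j),\qquad\text{whence}\qquad\frac1\ell\int_\R\|b_1\|_2^2\,dz\ll(1+\ell)\sum_c|\beta_{lc}|^2 .
$$
The last bound holds for $b_2$ as well. Summing over $l$ costs a divisor function, and \eqref{eq:Q} follows.

The sum in $M(j)$ factors over the prime powers in $j$. If $p$ divides $j$ exactly once and $p\nmid N$, then the factor at $p$ is at most $2\sqrt p$, by Weil's bound for twisted Kloosterman sums to prime modulus \cite{Wei48}. We bound the other factors trivially. Write $|j|=Fj_1j_2j_3$, where $j_1\mid(NF)^\infty$, $j_2$ is squarefull, and $j_3$ is squarefree and coprime to $NFj_2$. Then $M(j)\ll q^\eps|j|j_3^{-1/2}$, and
$$
\sum_{F\mid j,\ 0<|j|\ll\delta/y}\frac{M(j)}{|j|}\ll q^\eps\Big(\frac\delta{Fy}\Big)^{1/2}\sum_{j_1,j_2\leq q^{O(1)}}(j_1j_2)^{-1/2}\ll q^\eps\Big(\frac\delta{Fy}\Big)^{1/2}.
$$
With \eqref{eq:overlap} and \eqref{eq:Q}, this bounds \eqref{eq:off} by $q^\eps(Ty/F)^{1/2}(1+Cy)\|\beta\|_2^2$. Adding \eqref{eq:diag} and dividing by $y^2$ completes the proof.
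\end{proof}

\begin{lemma}\label{lem:V4}
We have $V_4\ll q^\eps(T^7q^2+T^5q^{5/2}+T^3q^3)$.
\end{lemma}

\begin{proof}
We drop the weight $(1+y_1)^{-2/3}$ and the condition $y_2\leq4$. Replacing $\phi(g)$ by $\phi(g^{-1})$ and exchanging $k_1$ with $k_2$ turns $J(\lambda_1,\lambda_2,s)$ into $J(-\lambda_2,-\lambda_1,-s)$. The properties of $K$ in Lemma \ref{lem:K} are symmetric as well. So it suffices to treat the range $\delta<|h_1|y_1\leq q^\eps T$.

Fix $m$ and $n$, and insert Lemma \ref{lem:K} into $\Sigma_\vh$. At the cost of a factor $q^\eps$ we may fix $c_0$ and $r$, by Cauchy's inequality. We may also fix $r_i=\gcd(h_i,r)$ and the sign of $h_1$, by splitting the sum over $\vh$. Apply \eqref{eq:Selberg} to the Kloosterman sum modulo $c_1$. Cauchy's inequality takes the sum over $l\mid\gcd(h_1,h_2)$ outside the square, again at the cost of $q^\eps$. Here $l\leq C_0$, $\gcd(l,q)=1$ and $c=c_0lc_2$. Put
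$$
N=\sgn(h_1)q,\qquad h=\frac{|h_1|h_2}{l^2r_1r_2},\qquad F=\frac{c_0^2}{r_1r_2},\qquad C=\frac{C_0}{c_0l}.
$$
Then $h$ and $F$ are integers, and the term of \eqref{eq:Selberg} with index $l$ is $l\,S(N,h\bar F;c_2)$. Its coefficient is
$$
\beta_{c_2}=K_r(\vh;c_0lc_2)\qquad(0<|c_2|\leq C,\ \gcd(c_2,q)=1).
$$
We may assume that $C\geq1$. For each $\vh$ we change variables to
$$
y=\frac{|h_1|y_1}q,\qquad y'=\frac{l^2r_1r_2\,y_2}{|h_1|}.
$$
This gives
$$
J\big(h_1y_1,h_2y_2,c\sqrt{y_1y_2/q}\big)=J\big(Ny,hy',c_2\sqrt{Fyy'}\big),\qquad l^2\,dy_1\,dy_2=\frac q{r_1r_2}\,dy\,dy'.
$$
By \eqref{eq:region} and \eqref{eq:L}, the new domain of integration is contained in
$$
\frac1{qT}<y\leq\frac{q^\eps T}q,\qquad y'\geq\frac1{FC^2y},
$$
and we enlarge it to this set.

The integral now depends on $\vh$ only through $h$ and the orbit of $\vh$ modulo $r$. Each $h$ arises from $O(q^\eps)$ pairs $(h_1,h_2)$. By positivity we may therefore sum over all $h\in\Z$ and, independently, over all orbits with the given $r_1,r_2$. Lemma \ref{lem:LS} and integration over $y$ bound the result by
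$$
q^\eps\,\frac q{r_1r_2}\Big(\frac{T^3C}q+\frac{T\sqrt q}{\sqrt F}+\frac{TC}{\sqrt q}\Big)\sum_{\text{orbits}}\|\beta\|_2^2 .
$$
Since $\gcd(r_1,r_2)\leq\sqrt{r_1r_2}$, the bound \eqref{eq:orbits} gives $\sum_{\text{orbits}}\|\beta\|_2^2\ll q^{1+\eps}\Upsilon\sqrt{r_1r_2}\,c_0^2C$. When we insert the values of $C$ and $F$, all powers of $c_0$ cancel, and we are left with
$$
\ll q^{2+\eps}\Upsilon\Big(\frac{T^3C_0^2}{ql^2}+\frac{T\sqrt q\,C_0}l+\frac{TC_0^2}{\sqrt q\,l^2}\Big)\ll\frac{q^\eps\Upsilon}{lmn}\big(T^7q^2+T^3q^3+T^5q^{5/2}\big).
$$
The sum of $\Upsilon/(lmn)$ over $l,m,n\leq q^{O(1)}$ is $O(q^\eps)$.
\end{proof}

Lemmas \ref{lem:V123} and \ref{lem:V4} give \eqref{eq:goal}, and Proposition \ref{prop2} follows. \qed

\section{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor}}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Divide a fixed coordinate cube in $\cX$ into $R^7$ equal cubes, where $R=\lceil(2q^2)^{1/7}\rceil$. At least half of them have no point $z_\vr$ in their interior. Place a rescaled copy of a fixed nonnegative bump function in each of these, and let $f$ be the sum. Then $|\cE_q(f)|=\int f\,d\nu\gg1$ and $\|\cD f\|_\infty\ll R^{\ord\cD}$. In particular $\|f\|_{(\alpha)}\ll R^\alpha\ll q^{2\alpha/7}$.

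(ii) Let $f(A,\vxi,\vx)$ be the lift to $A\in\Gamma'\bs G'$ of the holomorphic cusp form of weight $12$. It has mean zero and bounded derivatives, and it does not vanish at $A=1$. So $\cE_q(f)$ is a fixed nonzero multiple of \eqref{eq:eigen}. For a prime $p$, the sum in \eqref{eq:eigen} equals $\lambda(p)$ if $q=p$, and $\lambda(p)^2-1-p^{-1}$ if $q=p^2$. At least one of these has absolute value $\geq\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The function constructed for Theorem \ref{thm:lower}(i) has Lipschitz constant $O(q^{2/7})$, which gives the lower bound. For the upper bound let $f$ be $1$-Lipschitz, normalized to vanish at $(1,\vo,\vo)$. Every point of $\Gamma\bs\Gamma H$ is represented by $(1,\vxi)(A,\vo)$ with $\vxi\in[0,1]^2$ and $A$ in a Siegel set. Hence $f\ll\log(2+\hgt)$. All the points $z_\vr$ have $\hgt\leq q$. Truncating $f$ at $\pm$ a large multiple of $\log(2q)$ thus changes $\cE_q(f)$ by $O(q^{-1+\eps})$. Now apply Theorem \ref{thm:main} with $\alpha=1$.

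(ii) Let $\cB_\varrho$ be the ball of radius $\varrho$ about the identity of $H\times\R^2$, and $v(\varrho)$ its Haar measure, normalized compatibly with $\nu$. For $z$ near $\Omega$, the ball $\cB(z,\varrho)=z\cB_\varrho$ is embedded and has measure $v(\varrho)$. Let $s(z)$ be the sign of $\nu_q(\cB(z,\varrho))-v(\varrho)$ for $z\in\Omega$, and $0$ otherwise. The integral to be estimated is $\cE_q(f)$ for
$$
f(z)=\frac1{v(\varrho)}\int_{\cB_\varrho}s(zg)\,dg .
$$
Here $|f|\leq1$, and $f$ has Lipschitz constant $O(\varrho^{-1})$. So (ii) follows from (i).

(iii) Let $R_1\asymp q^{1/4}$ be a power of $2$ with $R_1\leq q^{2/7}$. Let $\chi^+$ be the indicator function of the points within distance $1/R_1$ of $\cA$, and $\chi^-$ that of the points at distance more than $1/R_1$ from its complement. In the notation \eqref{eq:moll}, the indicator function of $\cA$ lies between $\chi^-_{R_1}$ and $\chi^+_{R_1}$, and both of these have integral $\nu(\cA)+O(q^{-1/4})$. For $R=2,4,\dots,R_1$ the difference $\chi^\pm_R-\chi^\pm_{R/2}$ is bounded, and it is supported within $O(1/R)$ of $\partial\cA$. Since $\cA$ is bounded, its norm $\|\cdot\|_*$ is $O(R^{-1/2})$. Theorem \ref{thm:freq}, applied to these differences and to $\chi_1^\pm$, gives
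$$
\cE_q(\chi^\pm_{R_1})\ll q^\eps\max_{1\leq R\leq R_1}\big(R^3q^{-1}+Rq^{-1/2}+q^{-1/4}\big)\ll q^{-1/4+\eps},
$$
which proves (iii).
\end{proof}

\end{document}
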